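\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\poly}{\operatorname{poly}}

\title{Marching in Degree: Orbit Recovery in Heterogeneous Cryo-EM with Unknown Viewing Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
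In \emph{cryogenic electron microscopy (cryo-EM)} one must recover 3-dimensional structures from noisy tomographic projections. The viewing directions follow an unknown law, and the sample may contain several different structures. We solve this problem in polynomial time from the first three moments of the images. Fix the number $K$ of structures, and let the viewing directions follow \emph{any} law that is not concentrated on an algebraic curve. Without knowing this law, our algorithm recovers $K$ generic polynomial densities of degree $D\ge D_0(K)$, each up to rotation and reflection. The result needs no radial oversampling and no unproven rank condition. It also shows that three moments identify generic structures with no bandlimit at all. Conversely, if in-plane rotations are uniform then two moments never suffice for these densities, even when the viewing law is non-uniform and known. The high-noise sample complexity is therefore $\Theta(\sigma^6)$ for every such law, and an efficient estimator attains it. The algorithm marches in the Taylor order of the Fourier transform, which projection preserves. To start the march, it uses the third moment to find quadratic identities that hold in every clean image and hence do not depend on the viewing law.
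\end{abstract}

\tableofcontents

\section{Introduction}

In single-particle cryo-EM, the data are $M$ images
\begin{equation}\label{eq:model}
y_i=\Pi_{R_i}f^{\kappa_i}+\sigma\xi_i,\qquad i=1,\dots,M,
\end{equation}
where
\begin{itemize}
\item $f^1,\dots,f^K$ are the unknown structures, which are real functions in $L^2(\mathbb B)$ for the unit ball $\mathbb B\subset\R^3$;
\item the pairs $(\kappa_i,R_i)$ are independent draws from an unknown law $\nu$ on $\Omega:=[K]\times SO(3)$, and we call $\kappa_i$ the \emph{class} of the image;
\item for a rotation $R$ with columns $r_1,r_2,n$, the projection along the \emph{viewing direction} $n$ is
\[(\Pi_Rf)(u)=\int f(u_1r_1+u_2r_2+zn)\,dz;\]
\item the $\xi_i$ are independent white noises on the unit disk, and the noise level $\sigma$ is known.
\end{itemize}
Rotating or reflecting a structure, or relabeling the classes, can be compensated by a change of $\nu$. The target is thus the orbit of $f=(f^1,\dots,f^K)$ under $\cG:=O(3)^K\rtimes S_K$.

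To make the problem finite-dimensional, we take each $f^\kappa$ in the space $\cV_D$ of polynomials of degree at most $D$ on $\mathbb B$. This is the span of the 3-dimensional Zernike functions of degree at most $D$. It has $\lfloor (D-\ell)/2\rfloor+1$ radial functions at spherical harmonic degree $\ell$, and so just one at the top degree. Corollary~\ref{cor:nobandlimit} removes the truncation.

\paragraph{Method of moments/invariants.}
When $\sigma$ is large, the pose of an individual image cannot be estimated. Following Kam~\cite{Kam}, one estimates instead the moment tensors
\[T^{(r)}=\mathbb E_{(\kappa,R)\sim\nu}\big[(\Pi_Rf^\kappa)^{\otimes r}\big].\]
The $r$-th moment costs about $\sigma^{2r}$ images. The smallest $r$ for which $T^{(1)},\dots,T^{(r)}$ determine the orbit governs the sample complexity~\cite{APS,BBK}.

For one structure and uniformly distributed $R$, Fan et al.~\cite{Fan} proved that three moments determine a generic bandlimited structure up to finitely many orbits. Balanov et al.~\cite{Provable} recently proved unique and constructive recovery in that setting, under a condition on the spherical shells of the model. Real viewing directions are far from uniform, however, and assuming the wrong law biases the reconstruction~\cite{XZS}.

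\paragraph{Our perspective.}
We seek a polynomial-time algorithm that uses the fewest possible moments and treats projection, heterogeneity and an unknown viewing law together. As in~\cite{WW}, we first assume exact moments and exact arithmetic. Here this means real arithmetic with comparisons and root-finding for univariate polynomials. We then pass to noisy samples.

\paragraph{Known algorithms and their limitations.}
Without projection, \emph{frequency marching} recovers the spherical harmonic coefficients one degree at a time by solving linear systems~\cite{BBK,LM,BEKK}. Bendory et al.~\cite{Nonuniform} extended this approach to non-uniform rotations, and asked whether a reduction to linear systems exists for cryo-EM.

Projection is the obstacle. In the spherical shell model, even the lowest-frequency projected cubics involve the highest frequencies of the structure~\cite[Section~8.2]{LM}. Nor is there a general way to undo the projection on the moments: the method of~\cite{BBE} does so for $r\le2$, and needs uniform rotations.

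Weicht and Wein~\cite{WW} overcame projection in a discrete model, projected multireference alignment, conditionally on a rank conjecture. Balanov et al.~\cite{PMRA} gave another algorithm for a closely related model. Continuous groups and heterogeneity are left open in~\cite{WW}.

\paragraph{Our contributions.}
We first fix the meaning of two terms.

\begin{definition}
A statement holds for \emph{generic} $v\in\R^d$ if it holds outside the zero set of some nonzero polynomial. The law $\nu$ is \emph{$D$-nondegenerate} if every class has positive probability and, within each class, $n$ is not almost surely in the zero set of a nonzero polynomial function of degree at most $2D$ on the sphere.
\end{definition}

For example, it suffices that the viewing directions of each class have a density, however small its support.

\begin{theorem}[Recovery from three moments]\label{thm:main}
For every $K\ge1$ there is $D_0=O(K^{33})$ with the following property. Let $D\ge D_0$, let $\nu$ be any $D$-nondegenerate law, and let $f\in\cV_D^K$ be generic.
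\begin{enumerate}
\item[(a)] An algorithm that is given only $K$, $D$ and $T^{(1)},T^{(2)},T^{(3)}$ outputs an element of $\cG f$ in $2^{\poly(K)}+\poly(D)$ operations. It also outputs the class probabilities and, in the matching frames, the even moments of $n$ up to degree $2D$ in each class.
\item[(b)] If $f'\in\cV_D^K$ and an arbitrary law $\nu'$ produce the same three moments, then $f'\in\cG f$.
\end{enumerate}
\end{theorem}

The exceptional polynomial depends on $\nu$. It does not involve the masses, centers of mass or inertia tensors of the structures, so centered structures of equal mass are covered.

Call $\nu$ \emph{in-plane uniform} if it is invariant under rotating $(r_1,r_2)$ about $n$. This is the standard assumption in cryo-EM, and it places no restriction on the viewing directions. Under it, the third moment is necessary.

\begin{theorem}[Two moments never suffice]\label{thm:lower}
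Let $D\ge5$ and let $\nu$ be in-plane uniform. Every neighborhood of a generic $f\in\cV_D^K$ contains some $f'\notin\cG f$ such that $(f,\nu)$ and $(f',\nu)$ have the same first two moments.
\end{theorem}

\begin{corollary}[Sample complexity]\label{cor:samples}
In the setting of Theorem~\ref{thm:main}, suppose that an upper bound on $\|f\|$ is known.
\begin{enumerate}
\item[(a)] There is an estimator $\hat f$, computable in $M\poly(D)+2^{\poly(K)}$ operations without knowing $\nu$, with the following guarantee. For each $\epsilon>0$ there is $C=C(\epsilon,f,\nu)$ such that $\sigma\ge1$ and $M\ge C\sigma^6$ imply $\min_{\gamma\in\cG}\|\hat f-\gamma f\|\le\epsilon$ with probability at least $0.99$.
\item[(b)] If $\nu$ is in-plane uniform, there is $f'\notin\cG f$ that no test can distinguish from $f$ using $M=o(\sigma^6)$ images as $\sigma\to\infty$, even if $\nu$ is known.
\end{enumerate}
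\end{corollary}

\begin{corollary}[No bandlimit]\label{cor:nobandlimit}
Let $\nu$ be $D$-nondegenerate for all $D$. There are countably many nonzero polynomials on $L^2(\mathbb B)^K$, each a function of finitely many integrals of the $f^\kappa$ against monomials, with the following property. If none of them vanishes at $f$, then any $f'\in L^2(\mathbb B)^K$ that has the same three moments under some law $\nu'$ lies in $\cG f$.
\end{corollary}

These results are asymptotic in two respects. The absolute constant in $D_0$ is astronomically large, and we do not control how the constant $C$ in Corollary~\ref{cor:samples} grows with $D$.

The proof has three ingredients. First, we expand the Fourier transform in its Taylor series at the origin. The Taylor term of order $k$ in an image depends only on the term of order $k$ in the structure, so marching in $k$ is possible. Second, products of low-order Taylor coefficients span all polynomial functions of the pose that a marching step needs. This lets us learn $\nu$ as we go. Third, the high-order coefficients act as generic test functions. Pairing with them reveals exactly which quadratic identities the low-order coefficients satisfy in every image, and these identities determine the low-order part of the structure.

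\paragraph{Further discussion and related work.}
Taylor coefficients of projections (geometric moments) are classical in tomography. Goncharov~\cite{Gon}, Salzman~\cite{Sal}, and Basu and Bresler~\cite{BB} used them to estimate the poses of individual images, which requires low noise. Reading equations of a point set from the kernel of a moment matrix is the catalecticant method~\cite{IK}. The divisibility property of transvectants in Lemma~\ref{lem:top} is a form of Clebsch's transfer principle~\cite{GY}.

Sharon et al.~\cite{Sharon} showed that non-uniform viewing laws can make two moments sufficient, under bandlimit conditions on the structure and the law. Theorem~\ref{thm:lower} is a parameter count showing that this gain disappears on $\cV_D$ when in-plane rotations are uniform.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up spaces of functions of the pose, and Section~\ref{sec:moments} rewrites the moments in Taylor coordinates. Section~\ref{sec:method} states the algorithm. Sections~\ref{sec:march} and~\ref{sec:base} analyze its marching step and its base case. Section~\ref{sec:proofs} proves the main results, and Section~\ref{sec:future} lists open problems.

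\section{Preliminaries}\label{sec:prelim}

We write $[K]=\{1,\dots,K\}$, and \emph{form} means homogeneous polynomial. We use two standard facts.

\begin{fact}[Funk transform~\cite{Hel}]\label{fact:funk}
Let $\phi$ be a form of even degree $k$ on $\R^3$. Its average over the unit circle of $n^\perp$, as a function of the unit vector $n$, is given by a form of degree $k$. This defines a linear automorphism of the space of such forms, and it commutes with $O(3)$.
\end{fact}

\begin{fact}[Real algebraic geometry~\cite{BPR}]\label{fact:rag}
A set defined by a first-order formula over $\R$ is semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. Given $e$ polynomial constraints of degree at most $d$ in $v$ real variables, one can find a solution, if one exists, in $(ed)^{O(v)}$ operations. If the solution set is compact, one can minimize a polynomial of degree at most $d$ over it within the same bound.
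\end{fact}

We also use \emph{specialization}. Suppose that a linear map between fixed spaces depends polynomially on a parameter and is onto for one complex value of the parameter. Then some maximal minor is a nonzero polynomial, so the map is onto for generic real values. If its coefficients lie in $\mathbb Q(i)$, it is onto at every point with algebraically independent coordinates.

\subsection{Spinor Coordinates}

On $\C^3$ we use the coordinates $(x_+,x_0,x_-)=(x_1+ix_2,\ x_3,\ -x_1+ix_2)$. In these coordinates the bilinear dot product satisfies $x\cdot x=x_0^2-x_+x_-$. For a unit vector $\alpha\in\C^2$ put $\beta=(-\bar\alpha_2,\bar\alpha_1)$, so that
\[\delta:=\alpha_1\beta_2-\alpha_2\beta_1=1.\]
The double cover $SU(2)\to SO(3)$ sends $(\alpha,\beta)$ to the rotation whose columns $r_1,r_2,n$ satisfy
\begin{equation}\label{eq:frame}
\begin{gathered}
a:=\tfrac12(r_1-ir_2)=(\alpha_1^2,\alpha_1\alpha_2,\alpha_2^2),\qquad
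b:=-\bar a=(\beta_1^2,\beta_1\beta_2,\beta_2^2),\\
n=(2\alpha_1\beta_1,\ \alpha_1\beta_2+\alpha_2\beta_1,\ 2\alpha_2\beta_2).
\end{gathered}
\end{equation}
Thus $a\cdot a=0$ and $a\cdot\bar a=\frac12$. Also $\eta_1r_1+\eta_2r_2=sa+tb$, where $s=\eta_1+i\eta_2$ and $t=-\eta_1+i\eta_2$.

Let $H=\{\operatorname{diag}(U,\det U):U\in O(2)\}$ act on $SO(3)$ from the right. It is generated by the in-plane rotations $(\alpha,\beta)\mapsto(e^{i\theta}\alpha,e^{-i\theta}\beta)$ and the \emph{flip} $(\alpha,\beta)\mapsto(\beta,-\alpha)$. The flip sends $a$ to $-\bar a$ and $n$ to $-n$.

\subsection{Functions of the Pose}

We define two nested families of spaces of complex functions on $\Omega$.
\begin{itemize}
\item For even $N$, the space $\cF^0_N=\cE_N$ consists of the functions given in each class by a form of degree $N$ in $n$.
\item For $N\ge1$, the space $\cF^1_N$ consists of the functions given in each class by a polynomial of bidegree $(N+1,N-1)$ in $(\alpha,\beta)$.
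\end{itemize}
Whenever we write $\cF^0_N$, it is understood that $N$ is even. The inclusions $\cE_{N-2}\subset\cE_N$ and $\cF^1_{N-1}\subset\cF^1_N$ come from multiplying by $n\cdot n=\delta^2$ and by $\delta$.

In each class, an element of $\cF^m_N$ is represented by a unique polynomial of bidegree $(N+m,N-m)$. Its \emph{symbol} is the $K$-tuple of binary forms of degree $2N$ obtained by substituting $\alpha=\beta=(X,Y)$.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}
\item[(a)] For $N\ge2$, the kernel of the symbol map is $\cE_{N-2}$ on $\cE_N$, and $\cF^1_{N-1}$ on $\cF^1_N$.
\item[(b)] For even $N$, a polynomial of bidegree $(N,N)$ that is symmetric in $\alpha$ and $\beta$ is a form of degree $N$ in $n$. Consequently the $H$-average of any polynomial of bidegree $(N,N)$ is such a form.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Setting $\alpha=\beta$ parametrizes the conic $n\cdot n=0$, so a form in $n$ has zero symbol exactly when $n\cdot n$ divides it. A bihomogeneous polynomial that vanishes for $\alpha=\beta$ vanishes whenever $\delta=0$, so $\delta$ divides it.

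(b) The first claim is the fundamental theorem on symmetric polynomials in two variables, in homogeneous form. For the second, in-plane rotations fix a polynomial of bidegree $(N,N)$, and for even $N$ the flip exchanges its arguments.
\end{proof}

\section{Moments of the Projected Images}\label{sec:moments}

\paragraph{Taylor coordinates.}
Define the form of \emph{order} $k$ of the structure $f^\kappa$ by
\[p^\kappa_k(x)=\int f^\kappa(v)\,(v\cdot x)^k\,dv.\]
Up to a constant, this is the Taylor term of order $k$ of the Fourier transform of $f^\kappa$. Write $p_k=(p_k^\kappa)_{\kappa\in[K]}$ and $p=(p_0,\dots,p_D)$. The map $f\mapsto p$ is $\cG$-equivariant. It is a linear isomorphism on $\cV_D^K$, because a polynomial in $\cV_D$ that is orthogonal to $\cV_D$ is zero. We may therefore take $p$ as the unknown.

By Fubini's theorem,
\begin{equation}\label{eq:slice}
P_k(\eta):=\int(\Pi_Rf^\kappa)(u)\,(u\cdot\eta)^k\,du=p_k^\kappa(\eta_1r_1+\eta_2r_2)=p_k^\kappa(sa+tb).
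\end{equation}
The coefficients of the binary form $P_k$ are the \emph{features of order $k$}. They are known linear functionals of the image.

For a polynomial $B$ in the features, let $B[p]$ be the function on $\Omega$ obtained by substituting~\eqref{eq:slice}. For a space $\cQ$ of such polynomials, put $\cQ[p]=\{B[p]:B\in\cQ\}$. The first three moments give us the linear functional
\[T(B):=\int B[p]\,d\nu,\qquad \deg B\le3.\]

A convenient basis of features is given by the Fourier coefficients
\[c_{k,m}=\frac1{2\pi}\int_0^{2\pi}P_k(\cos\theta,\sin\theta)e^{-im\theta}\,d\theta,\qquad |m|\le k,\quad m\equiv k\pmod 2.\]
Up to sign, $c_{k,m}$ is the coefficient of $s^{(k+m)/2}t^{(k-m)/2}$ in $P_k$. Hence $c_{k,m}[p]\in\cF^m_k$ for $m\in\{0,1\}$. For even $k$ we write $q_k:=c_{k,0}[p]$, which is the Funk transform of $p_k$.

\begin{lemma}\label{lem:inj}
Let $m=k\bmod 2$. On real forms, the map $p_k\mapsto c_{k,m}[p]$ is injective.
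\end{lemma}
\begin{proof}
For even $k$ this is Fact~\ref{fact:funk}. For odd $k$, suppose that $c_{k,1}[p]=0$. Its conjugate $c_{k,-1}[p]$ also vanishes, so $x_1p_k^\kappa(x)$ has average zero on every great circle. Now apply Fact~\ref{fact:funk} to this form.
\end{proof}

\paragraph{Symmetries.}
Averaging $\nu$ over $H$ does not change the joint law of $(\kappa,\pm n)$. Its effect on $T$ is easy to compute: delete the monomials in the $c_{k,m}$ whose frequencies $m$ do not sum to zero, and average each remaining monomial with its mirror image. We perform this step first. \emph{In Sections~\ref{sec:method}--\ref{sec:base}, all laws are $H$-invariant.}

Let $g,h\in\cF^m_k$. Then $g\bar h$ has bidegree $(2k,2k)$, so Lemma~\ref{lem:spaces}(b) gives the following.
\begin{equation}\label{eq:gram}
\text{The integral }\int g\bar h\,d\nu\text{ is the integral of a computable element of }\cE_{2k}.
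\end{equation}
If $\nu$ is $D$-nondegenerate and $k\le D$, this Hermitian form is positive definite on $\cF^m_k$. Indeed, for $g\ne0$ the $H$-average of $|g|^2$ is nonnegative and nonzero.

Replacing $p^\kappa$ by $p^\kappa\circ O$, for $O\in O(3)$, has the same effect on the features as replacing $R$ by $OR\operatorname{diag}(1,1,\det O)$. This bijection of $SO(3)$ commutes with $H$ and preserves each $\cF^m_N$. So for every $\gamma\in\cG$, the tuple $\gamma p$ has the same moments as $p$ under a transported law, which is nondegenerate if $\nu$ is. The spanning properties proved below are likewise preserved by $\cG$.

\paragraph{Quadratic and cubic polynomials in the features.}
Let $A^1_N$ be the set of orders $k$ with $3\le k\le 2N/3$ and $k\not\equiv1\pmod3$. Let $A^0_N$ be the set of its even elements. The orders $k\equiv1\pmod 3$ are set aside for use in Section~\ref{sec:base}.

\begin{definition}
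Let $\cQ^m_N$ be the space of complex polynomials $B$ of degree at most two, in the features with orders in $A^m_N$, such that $B[p]\in\cF^m_N$ for \emph{every} $p$. Let $\cC_k$ be the span of the products $c_{l,0}B$, where $l$ is even, $k/2<l\le2k/3$, and $B\in\cQ^0_{2k-l}$.
\end{definition}

The space $\cQ^m_N$ is the solution set of a linear system over $\mathbb Q(i)$ of size $\poly(N)$, so a basis can be computed efficiently. These spaces increase with $N$. Since $\frac23(2k-l)<k$ for $l>k/2$, both $\cQ^m_k$ and $\cC_k$ involve only features of order less than $k$. Also $\cC_k[p]\subset\cE_{2k}$.

\section{Method for Recovery}\label{sec:method}

We fix the following even integers $N_0,N_1,N_2,D_0$ and auxiliary counts $d_0,\tau,d_2$, all depending only on $K$:
\begin{equation}\label{eq:constants}
\begin{aligned}
N_0&=(200K)^2, & d_0&=\dim\cE_{N_0+2}, & N_1&=2(N_0+6d_0+20),\\
\tau&=K\tbinom{N_1+3}{3}, & N_2&=2\big(N_1+6(\tau+2)\big), & d_2&=\dim\cE_{N_2},
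\end{aligned}
\qquad D_0=N_2+2d_2.
\end{equation}
Since $\dim\cE_N=K\binom{N+2}2$, we have $D_0=O(K^{33})$. The number $\tau$ counts the coefficients of $p_{\le N_1}:=(p_0,\dots,p_{N_1})$.

\subsection{The Base Case}

Let $\cQ$ be the space of polynomials $B$ of degree at most two, in \emph{all} features of order at most $N_2$, such that $B[p]\in\cE_{N_2}$ for every $p$. Define $\ev_p:\cQ\to\cE_{N_2}$ by $B\mapsto B[p]$. Its kernel consists of quadratic identities that hold in every clean image, and it does not depend on $\nu$.

Call the $d_2$ even orders $l$ with $N_2<l\le D_0$ the \emph{probe orders}. Define maps $\Theta:\cQ\to\C^{d_2}$ and $Z:\cE_{N_2}\to\C^{d_2}$, with coordinates indexed by the probe orders, by
\[\Theta(B)_l=T(c_{l,0}B),\qquad Z(g)_l=\int g\,q_l\,d\nu.\]
We can compute $\Theta$ from the moments, and it factors as
\begin{equation}\label{eq:factor}
\Theta=Z\circ\ev_p.
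\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 1 (base case).} \emph{Input:} the functional $T$.
\begin{enumerate}
\item Compute the matrix of $\Theta$.
\item Using Fact~\ref{fact:rag}, find real forms $p'_{\le N_2}$ and a matrix $Z'$ with $\Theta=Z'\circ\ev_{p'}$.
\item Return $p'_{\le N_1}$.
\end{enumerate}
\end{framed}

The system in line 2 is cubic. Its size is $\poly(K)$, independent of $D$.

\subsection{The Marching Step}

\begin{framed}
\noindent\textbf{Algorithm 2 (marching step).} \emph{Input:} $T$, an order $k$ with $N_1<k\le D$, and $p_{<k}$. Put $m=k\bmod2$.
\begin{enumerate}
\item For each $g$ in a basis of $\cE_{2k}$, find $C\in\cC_k$ with $C[p]=g$. Record $\int g\,d\nu=T(C)$.
\item For each $g_i$ in a basis of $\cF^m_k$, find $B_i\in\cQ^m_k$ with $B_i[p]=g_i$. Set $z_i=T(c_{k,m}\overline{B_i})$.
\item Form $G_{ij}=\int g_j\overline{g_i}\,d\nu$ from line 1 and~\eqref{eq:gram}. Solve $G\lambda=z$.
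\item Return the real $p_k$ with $c_{k,m}[p]=\sum_j\lambda_jg_j$.
\end{enumerate}
\end{framed}

Every line is a linear-algebra computation of size $\poly(D)$. The full algorithm runs Algorithm 1 once and then Algorithm 2 for $k=N_1+1,\dots,D$.

\section{Analysis of the Marching Step}\label{sec:march}

We must show that the linear systems in lines 1 and 2 are solvable. We begin with the top graded piece of $\cF^m_N$.

\begin{lemma}\label{lem:top}
Let $m\in\{0,1\}$ and $N\ge N_0$. For generic $p$, every $K$-tuple of binary forms of degree $2N$ is the symbol of $B[p]$ for some $B\in\cQ^m_N$ that involves only orders divisible by $3$.
\end{lemma}
\begin{proof}
By specialization, it suffices to find one complex $p$ for which the claim holds.

\emph{Step 1: elements of $\cQ^m_N$.} Take orders $k,l\in[N/2,2N/3]$ with $k\equiv3m$ and $l\equiv0\pmod6$. Put $j=k+l-N$ and $d=k+l-2j$. Then $0\le j\le\min(k,l)$, $d\ge2N/3$, and $d\equiv m\pmod2$. Consider the transvectant
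\[(\partial_s\partial_{t'}-\partial_t\partial_{s'})^j\,P_k(s,t)P_l(s',t')\Big|_{s'=s,\ t'=t},\]
a binary form of degree $d$. Let $B_{k,l}$ be its coefficient of $s^{(d+m)/2}t^{(d-m)/2}$. This is a bilinear form in the features of orders $k$ and $l$.

Fix a class and write $\phi=p_k^\kappa$ and $\chi=p_l^\kappa$. By~\eqref{eq:frame}, the three $2\times2$ minors of the pair $(a,b)$ are $\alpha_1\beta_1\delta$, $(\alpha_1\beta_2+\alpha_2\beta_1)\delta$ and $\alpha_2\beta_2\delta$. By the chain rule and $\delta=1$, the transvectant therefore equals $\Lambda^j\phi(x)\chi(y)$ evaluated at $x=y=sa+tb$, where
\begin{align*}
\Lambda={}&\alpha_1\beta_1(\partial_{x_+}\partial_{y_0}-\partial_{x_0}\partial_{y_+})
+(\alpha_1\beta_2+\alpha_2\beta_1)(\partial_{x_+}\partial_{y_-}-\partial_{x_-}\partial_{y_+})\\
&+\alpha_2\beta_2(\partial_{x_0}\partial_{y_-}-\partial_{x_-}\partial_{y_0}).
\end{align*}
So $B_{k,l}[p]$ has bidegree $(j+d+m,\,j+d-m)=(N+m,N-m)$. For $m=0$ it is also symmetric in $\alpha$ and $\beta$. Hence $B_{k,l}\in\cQ^m_N$, using Lemma~\ref{lem:spaces}(b) when $m=0$.

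To compute the symbol, set $\alpha=\beta=(X,Y)$. Then $a=b=\zeta:=(X^2,XY,Y^2)$, and the symbol in class $\kappa$ is
\begin{equation}\label{eq:symbol}
\binom{d}{(d+m)/2}\ \Lambda^j\phi(x)\chi(y)\Big|_{\alpha=\beta=(X,Y),\ x=y=\zeta}.
\end{equation}

\emph{Step 2: monomials.} For $|e|\le l$, let $\chi_e=y_+^ey_0^{l-e}$ if $e\ge0$, and $\chi_e=y_-^{-e}y_0^{l+e}$ if $e<0$. Take $\phi=x_+^k$ and $\chi=\chi_e$. Only the terms of $\Lambda$ containing $\partial_{x_+}$ act nontrivially, so~\eqref{eq:symbol} is a positive multiple of
\[x_+^{k-j}\,(X^2\partial_{y_0}+2XY\partial_{y_-})^j\chi_e\Big|_{x=y=\zeta}.\]
Give $X,Y$ the weights $\frac12,-\frac12$, so that the coordinates of $\zeta$ have weights $1,0,-1$. Each application of the operator raises the weight by one. Hence every term is a nonnegative multiple of $X^{N+k+e}Y^{N-k-e}$.

The sum is nonzero exactly when $j\le l-\max(e,0)$, that is, when $k+\max(e,0)\le N$. Thus, whenever $w=k+e$ lies in $[0,N]$, the symbol is a nonzero multiple of $X^{N+w}Y^{N-w}$. Exchanging $X$ with $Y$ and the subscripts $+$ with $-$ only changes the sign of $\Lambda$, and produces $X^{N-w}Y^{N+w}$ instead.

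\emph{Step 3: assigning the orders.} Put $h=\lceil\sqrt N\rceil$. Take a progression $U=\{u,u+6,\dots,u+6(h-1)\}$ in $[N/2,7N/12]$ with $u\equiv3m\pmod6$, and let
\[E=\{r+6hi-u:\ 0\le r\le5,\ i\ge0,\ r+6hi\le N\}.\]
Then $U+E\supset\{0,\dots,N\}$ and $|E|\le h+6$. Every $e\in E$ satisfies $|e|\le7N/12$.

Assign to each $e\in E$ its own multiple $l(e)$ of $6$ in $(7N/12,2N/3]$. For a given class $\kappa$, set $p^\kappa_k=x_+^k$ for $k\in U$ and $p^\kappa_{l(e)}=\chi_e$ for $e\in E$. Set the forms of these orders to zero in all other classes. By Step 2, the symbols of the $B_{k,l(e)}[p]$ include nonzero multiples of all the monomials $X^{N+w}Y^{N-w}$ with $0\le w\le N$, supported on class $\kappa$.

We repeat this for each class and each sign of $w$, using disjoint sets of orders. There is enough room. Each of the two intervals contains at least $N/72-1$ members of each residue class modulo $6$, and $2K(h+6)\le N/72-1$ when $\sqrt N\ge200K$.
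\end{proof}

\begin{proposition}[Quadratic spanning]\label{prop:quad}
Let $m\in\{0,1\}$ and $N\ge N_1$. For generic $p$ we have $\cQ^m_N[p]=\cF^m_N$.
\end{proposition}
\begin{proof}
Again one choice of $p$ suffices. Choose the forms of order divisible by $3$ so that Lemma~\ref{lem:top} holds in every degree in $(N_0,N]$ (every even degree if $m=0$). By Lemma~\ref{lem:spaces}(a) and descending induction on the degree,
\[\cF^m_N=\cQ^m_N[p]+\cF^m_{N_0}.\]
We now choose forms of order $2$ modulo $3$ so that $\cF^m_{N_0}\subset\cQ^m_N[p]$.

Take the first $d_0$ orders $k\equiv2\pmod6$ with $k\ge N_0+2$. They lie in $A^0_N$ and satisfy $k+17\le N_1$. By Fact~\ref{fact:funk}, we can choose these $p_k$ so that the $q_k$ form a basis of $\cE_{N_0+2}$. Since $c_{k,0}\in\cQ^0_N$, this settles the case $m=0$.

For $m=1$, we also take the forms of orders $l=5,11,17$ to be $|x|^{l-1}x_i$ for $i=1,2,3$, in every class. The functions $c_{l,1}[p]$ are then the Cartesian coordinates $a_1,a_2,a_3$ of $a$. The products $c_{k,0}c_{l,1}$ lie in $\cQ^1_N$, so $\cQ^1_N[p]\supset\sum_i\cE_{N_0+2}\,a_i$.

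Let $g\in\cF^1_{N_0}$, and let $v$ be the $H$-average of the vector-valued function $g\bar a$. The coordinates of $\delta g\bar a$ have bidegree $(N_0+2,N_0+2)$, so those of $v$ lie in $\cE_{N_0+2}$ by Lemma~\ref{lem:spaces}(b). If $g^*$ denotes $g$ composed with the flip, then $v=\frac12(g\bar a-g^*a)$. Therefore $g=4\,v\cdot a\in\sum_i\cE_{N_0+2}\,a_i$.
\end{proof}

\begin{proposition}[Cubic spanning]\label{prop:cubic}
Let $k\ge N_1$. For generic $p$ we have $\cC_k[p]=\cE_{2k}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:quad}, generically $\cC_k[p]=\sum_lq_l\,\cE_{2k-l}$, where $l$ runs over the even orders in $(k/2,2k/3]$. It suffices to find one choice of the $q_l$ for which this sum is $\cE_{2k}$.

There are at least $3K$ such orders. Assign a separate one to each pair $(\kappa,i)\in[K]\times[3]$, and let $q_l$ equal $n_i^l$ on class $\kappa$ and zero on the other classes. Every monomial of degree $2k$ in $n_1,n_2,n_3$ has an exponent that is at least $2k/3$. So in each class it is divisible by one of these powers.
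\end{proof}

\begin{proposition}\label{prop:march}
Let $\nu$ be $D$-nondegenerate, $N_1<k\le D$ and $m=k\bmod2$. Suppose that $\cQ^m_k[p]=\cF^m_k$ and $\cC_k[p]=\cE_{2k}$. Then Algorithm 2 returns $p_k$. Moreover, if $(p',\nu')$ has the same functional $T$ and $p'_{<k}=p_{<k}$, then $p'_k=p_k$.
\end{proposition}
\begin{proof}
The systems in lines 1 and 2 depend only on $p_{<k}$, and they are solvable by hypothesis. Line 2 computes $z_i=\int c_{k,m}[p]\,\overline{g_i}\,d\nu$. The matrix $G$ is positive definite, so $\lambda$ is the coordinate vector of $c_{k,m}[p]$. Lemma~\ref{lem:inj} then gives $p_k$.

For the second claim, note that the algorithm receives the same input from $(p',\nu')$. Line 1 shows that $\nu'$ and $\nu$ agree on $\cE_{2k}$. So $G$ is also the Gram matrix for $\nu'$, and the same argument shows that the output is $p'_k$.
\end{proof}

\section{Analysis of the Base Case}\label{sec:base}

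\subsection{Removing the Viewing Law}

\begin{lemma}\label{lem:probe}
Let $D\ge D_0$ and let $\nu$ be $D$-nondegenerate. For generic $p$ we have $\ker\Theta=\ker\ev_p$.
\end{lemma}
\begin{proof}
The determinant of $Z$ is a polynomial in the forms of probe order. By Fact~\ref{fact:funk}, we can choose these $d_2$ forms so that the $q_l$ form a real basis of $\cE_{N_2}$. Then $Z$ is a positive definite Gram matrix. So $Z$ is generically invertible, and the claim follows from~\eqref{eq:factor}.
\end{proof}

\subsection{Quadratic Identities Determine the Structure}

\begin{proposition}\label{prop:rigid}
For generic real $p_{\le N_2}$, every real $p'_{\le N_2}$ with $\ker\ev_{p'}\subset\ker\ev_p$ satisfies $p'_{\le N_1}=(\gamma p)_{\le N_1}$ for some $\gamma\in\cG$. The exceptional polynomial does not involve $p_0,p_1,p_2$.
\end{proposition}

The hypothesis yields a linear map that carries functions built from $p$ to the corresponding functions built from $p'$. We show that this map is multiplicative, and then that it comes from an element of $\cG$.

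\begin{proof}
Consider the set of $(p_3,\dots,p_{N_2})$ for which the conclusion fails for some $p_0,p_1,p_2$ and some $p'$. This set is semialgebraic. Points with algebraically independent coordinates are dense, so by Fact~\ref{fact:rag} it suffices to show that the set contains no such point.

Assume, then, that the coefficients of $p_3,\dots,p_{N_2}$ are algebraically independent over $\mathbb Q$. In particular, Proposition~\ref{prop:quad} holds at $p$ for $m=0$ and all even $N\in[N_1,N_2]$.

\emph{Step 1: a linear map.} The map $\ev_p$ is onto, so its kernel has the smallest possible dimension. Hence the two kernels are equal, and $\ev_{p'}$ is onto as well. There is therefore a linear automorphism $\psi$ of $\cE_{N_2}$ with
\begin{equation}\label{eq:psi}
\psi(B[p])=B[p']\qquad\text{for all }B\in\cQ.
\end{equation}
It satisfies $\psi(1)=1$. It commutes with complex conjugation, because $p$ and $p'$ are real. For even $N\in[N_1,N_2]$ we have $\cQ^0_N\subset\cQ$ and $\cQ^0_N[p]=\cE_N$, so $\psi(\cE_N)\subset\cE_N$.

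\emph{Step 2: $\psi$ depends on few new parameters.} Let $W$ be the set of even orders $k$ with $3\le k\le N_2$ and $k\not\equiv1\pmod3$. Let $F_0$ be the field generated over $\mathbb Q(i)$ by the coefficients of the $p_k$ with $k\in W$. Let $F$ be obtained from $F_0$ by adjoining the $\tau$ coefficients of $p'_{\le N_1}$. We claim that the matrix of $\psi$, in the monomial basis, has entries in $F$.

We induct on even $N\in[N_1,N_2]$. Suppose that $p'_k$ has coefficients in $F$ for all $k\in W$ with $k<N$; this is true for $N=N_1$. Choose polynomials $B_i\in\cQ^0_N$, defined over $\mathbb Q(i)$, such that the $B_i[p]$ form a basis of $\cE_N$. They involve only orders in $W$ that are less than $N$, so both $B_i[p]$ and $B_i[p']$ are defined over $F$. By~\eqref{eq:psi}, so is the restriction of $\psi$ to $\cE_N$.

If $N\in W$, then $q'_N:=c_{N,0}[p']=\psi(q_N)$ is defined over $F$. The Funk transform is invertible and defined over $\mathbb Q(i)$, so $p'_N$ is defined over $F$ too. This completes the induction.

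\emph{Step 3: $\psi$ is multiplicative.} Consider the first $\tau+1$ orders $k\equiv4\pmod6$ with $k\ge N_1+4$. They lie outside $W$ and satisfy $2k\le N_2$. Let $L$ be the total number of coefficients of these $p_k$. All $L$ coefficients are algebraically independent over $F_0$.

For at least one of these orders $k$, the coefficients of $p_k$ remain algebraically independent over $F$. Otherwise, the field generated over $F$ by all $L$ coefficients would have transcendence degree at most $\tau+L-(\tau+1)<L$ over $F_0$, which is impossible.

Fix such a $k$. Both $c_{k,0}$ and $c_{k,0}^2$ lie in $\cQ$, so~\eqref{eq:psi} gives
\[\psi(q_k^2)=(q_k')^2=\psi(q_k)^2.\]
The map $g\mapsto\psi(g^2)-\psi(g)^2$ on $\cE_k$ is polynomial with coefficients in $F$. It vanishes at $q_k$, whose coordinates are algebraically independent over $F$, so it vanishes identically. Polarizing, we obtain
\begin{equation}\label{eq:mult}
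\psi(gh)=\psi(g)\psi(h)\qquad\text{for all }g,h\in\cE_k.
\end{equation}

\emph{Step 4: $\psi$ is a change of frame.} By~\eqref{eq:mult}, $\psi$ sends the indicator functions of the $K$ classes to $K$ nonzero idempotents with pairwise products zero. Since $SO(3)$ is connected, these are again the class indicators. After relabeling the classes, $\psi$ fixes each indicator and so acts class by class on $\cE_k$. We now work within one class.

Let $g$ be a nonzero quadratic form in $n$. By~\eqref{eq:mult}, $\psi(g)^{k/2}=\psi(g^{k/2})\in\cE_k$. A power of a nonzero symbol is nonzero, so Lemma~\ref{lem:spaces}(a) forces $\psi(g)\in\cE_2$. Thus $\psi$ restricts to a linear automorphism of the real quadratic forms.

Consider the symmetric matrix $\Psi=(\psi(n_in_j))_{i,j\le3}$ of real quadratic forms. By~\eqref{eq:mult}, its $2\times2$ minors vanish and its trace is $|n|^2$. Unique factorization gives $\Psi=c\,vv^\top$, where $v$ is a vector of coprime forms of a common degree and $c$ is a form. The six entries of $\Psi$ are linearly independent, so $v$ is not constant. Hence $v$ is linear and $c$ is constant. The identity $c|v|^2=|n|^2$ now gives $\Psi=(On)(On)^\top$ for some $O\in O(3)$. Products of $k/2$ quadratic forms span the forms of degree $k$, so
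\[\psi(g)=g\circ O\qquad\text{for all }g\in\cE_k\text{ supported on this class.}\]

\emph{Step 5: the forms.} For even $l\le N_1$ we get $q'_l=\psi(q_l)=q_l\circ O$. By Fact~\ref{fact:funk}, $p'_l=p_l\circ O$.

For odd $l\le N_1$, the average of $P_3P_l$ over the unit circle is an element of $\cQ$. Its value at $p$ is the Funk transform of $p_3p_l$, which lies in $\cE_{l+3}\subset\cE_k$. Hence $p'_3p'_l=(p_3p_l)\circ O$. Taking $l=3$ gives $p'_3=\pm p_3\circ O$, which is nonzero. Replacing $O$ by $-O$ does not affect the even orders, so we may assume that the sign is $+$. Dividing by $p'_3$ gives $p'_l=p_l\circ O$.
\end{proof}

\section{Putting it Together: Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D_0$ from~\eqref{eq:constants}. Choose $p$ so that Lemma~\ref{lem:probe}, Proposition~\ref{prop:rigid}, and the hypotheses of Proposition~\ref{prop:march} for all $N_1<k\le D$ hold. By Propositions~\ref{prop:quad} and~\ref{prop:cubic}, this is a finite list of generic conditions. None of them involves $p_0,p_1,p_2$.

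(a) By~\eqref{eq:factor}, the system in Algorithm 1 has a solution. Any solution $(p',Z')$ satisfies
\[\ker\ev_{p'}\subset\ker\Theta=\ker\ev_p.\]
So by Proposition~\ref{prop:rigid}, the output is $(\gamma p)_{\le N_1}$ for some $\gamma\in\cG$.

The tuple $\gamma p$, with the transported law, has the same functional $T$ and satisfies the hypotheses of Proposition~\ref{prop:march}. The marching steps therefore return the remaining forms of $\gamma p$. One more linear system converts $\gamma p$ to $\gamma f$. Line 1 of the last marching step gives the integrals of all of $\cE_{2D}$, which contain the class probabilities and the stated moments of $n$. The base case costs $2^{\poly(K)}$ operations and everything else costs $\poly(D)$.

(b) After averaging both laws over $H$, the pairs $(p,\nu)$ and $(p',\nu')$ have the same functional $T$. Equation~\eqref{eq:factor} holds for every law, so $p'$ is part of a solution of the system in Algorithm 1. Hence $p'_{\le N_1}=(\gamma p)_{\le N_1}$ for some $\gamma$. The second claim of Proposition~\ref{prop:march} and induction on $k$ give $p'=\gamma p$.
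\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Integrating monomials along chords of the ball shows that the projections of $\cV_D$ lie in the space
\[\mathcal I_D=\sqrt{1-|u|^2}\cdot\{\text{polynomials in }u\text{ of degree at most }D\}.\]
The weight is positive inside the disk, so the features of order at most $D$ are linear coordinates on $\mathcal I_D$. It therefore suffices to consider moments of the features.

By in-plane uniformity, $\mathbb E\,c_{k,m}=0$ for $m\ne0$, and $\mathbb E\,c_{k,m}\overline{c_{l,m'}}=0$ for $m\ne m'$. Also $c_{k,-m}=\overline{c_{k,m}}$. There are $s_m=\lfloor(D-m)/2\rfloor+1$ features of frequency $m\ge0$. So the first two moments are determined by $s_0$ real numbers and, for each $m=0,\dots,D$, a Hermitian matrix of size $s_m$. The number of real parameters is at most
\[s_0+\sum_{m=0}^Ds_m^2\le\frac D2+1+\frac{(D+3)^3}{12}<\binom{D+3}3-3.\]
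The last inequality holds for $D\ge5$, because $\binom{D+3}3-\frac{(D+3)^3}{12}=\frac{(D+3)(D^2-5)}{12}$.

The space $\cV_D^K$ has dimension $K\binom{D+3}3$. Near a generic $f$, the polynomial map from structures to these parameters has constant rank. Its fiber through $f$ is thus locally a manifold of dimension greater than $3K$. The orbit $\cG f$ has dimension at most $3K$, so it contains no open piece of this fiber.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:samples}]
(a) The features of $y_i$ are those of the clean image plus Gaussian noise with known covariance, proportional to $\sigma^2$. Subtracting the noise terms from the empirical moments gives an unbiased estimate $\hat T$ of $T$. For $\sigma\ge1$, each of its entries has variance $O(\sigma^6/M)$. By Chebyshev's inequality, it suffices to give a version of the algorithm whose output approaches $\cG p$ as $\hat T\to T$.

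The known bound on $\|f\|$ bounds $p$ and $Z$, uniformly over $\nu$ and over the orbit. In Algorithm 1, minimize the squared Frobenius norm of $\hat\Theta-Z'\circ\ev_{p'}$ subject to these bounds, using Fact~\ref{fact:rag}. In Algorithm 2, solve each linear system with the pseudoinverse, and use a fixed real-linear left inverse in line 4. The operation count is unchanged.

Take any sequence $\hat T\to T$. By compactness, the minimizers converge along a subsequence. The limit solves the exact system, so its first forms are $(\gamma p)_{\le N_1}$ for some $\gamma$. At $T$ and $\gamma p$, every matrix to be inverted in the marching steps has full rank. Each step is therefore continuous there, and the output converges to $\gamma p$ along the subsequence. Since the sequence was arbitrary, the distance from the output to $\cG p$ tends to zero.

(b) Take $f'$ from Theorem~\ref{thm:lower}. We use the standard moment-matching bound (see~\cite{APS,BBK}). The component of $y_i$ orthogonal to $\mathcal I_D$ is independent noise and can be discarded. Let $\mu,\mu'$ be the laws of the clean images in $\mathcal I_D$, translated by their common mean. Both are supported in a ball of some radius $L$.

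Let $h,h'$ be the densities of the noisy laws relative to $\mathcal N(0,\sigma^2I)$. Jensen's inequality gives $h\ge e^{-L^2/2\sigma^2}$. Let $\Delta_r$ be the difference between the $r$-th moment tensors of $\mu$ and $\mu'$. Then
\[\chi^2\le e^{L^2/2\sigma^2}\,\mathbb E_{\mathcal N(0,\sigma^2I)}(h-h')^2
=e^{L^2/2\sigma^2}\sum_{r\ge3}\frac{\|\Delta_r\|^2}{r!\,\sigma^{2r}}=O(\sigma^{-6}).\]
For $M$ images the divergence is $(1+\chi^2)^M-1$, which tends to zero when $M=o(\sigma^6)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nobandlimit}]
Identity~\eqref{eq:slice} holds for all structures in $L^2(\mathbb B)$. So the moments of the features of order at most $D$ depend only on $p_{\le D}$ and $\nu$. The proof of Theorem~\ref{thm:main} uses only these moments. Take its exceptional polynomials for all $D\ge D_0$, and suppose that none vanishes at $f$.

Then for each $D\ge D_0$ the set $\{\gamma\in\cG:p'_{\le D}=(\gamma p)_{\le D}\}$ is nonempty. These sets are compact and nested, so they have a common element $\gamma$. Polynomials are dense in $L^2(\mathbb B)$, so $f'=\gamma f$.
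\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{Small degrees.}
The size of $D_0$ comes mostly from the pigeonhole argument in Proposition~\ref{prop:rigid}. For any given order, the hypotheses of Proposition~\ref{prop:march} are rank conditions that can be checked at a single point. A sharper analysis of the base case is the main step toward covering practical resolutions.

\paragraph{Many classes.}
Our base case takes time $2^{\poly(K)}$. It would be interesting to recover the structure from $\ker\ev_p$ by linear algebra alone. This would give polynomial time when $K$ is a small power of $D$.

\paragraph{Conditioning.}
High-order Taylor coefficients are badly conditioned, and we have not bounded the accumulation of error along the march. It remains open whether a version of this algorithm needs only $\poly(D)\,\sigma^6$ images.

\paragraph{Other models.}
We have not modeled in-plane shifts or the contrast transfer function. Our method also does not apply to the spherical shell model with a bounded number of shells, which has no Taylor grading to march along.

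\end{document}
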